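# Labeled graph C\*-algebras of Cantor minimal subshifts, from the relations alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kang, Kim and Park proved that the labeled graph C\*-algebra of a Cantor minimal subshift $X$ is unital, simple and not AF, and that it is isomorphic to $C(X)\rtimes\mathbb Z$, with the gauge-fixed algebra corresponding to $C(X)$. We give a short, self-contained proof. The sum of the generating partial isometries is a unitary, and conjugating by it gives an explicit inverse to the canonical map into the crossed product. The proof uses no uniqueness theorem, AF filtration, topological graph, groupoid or K-theory.

## 1. The theorem

Let $\mathcal A$ be a finite alphabet and $\omega\in\mathcal A^{\mathbb Z}$. Let $T$ be the shift, $(Tx)_i=x_{i+1}$, and let $X=\mathcal O_\omega$ be the closure of the orbit of $\omega$. For a word $\alpha$ of length $|\alpha|=k\ge1$, put
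$$[\alpha]=\{x\in X: x_{-k}\cdots x_{-1}=\alpha\}.$$

The labeled graph $(E_{\mathbb Z},\mathcal L_\omega)$ has vertex set $\mathbb Z$ and, for each $n$, one edge $n\to n+1$ labeled $\omega_n$. Its ranges and relative ranges are
$$r(\alpha)=\{n:\omega_{n-k}\cdots\omega_{n-1}=\alpha\},\qquad r(A,\alpha)=(A+k)\cap r(\alpha)\quad(A\subset\mathbb Z).$$
Let $\overline{\mathcal E}$ be the smallest family of subsets of $\mathbb Z$ that contains every $r(\alpha)$ and is closed under finite unions, finite intersections, relative complements and the maps $r(\cdot,\alpha)$.

The algebra $C^*_\omega=C^*(E_{\mathbb Z},\mathcal L_\omega,\overline{\mathcal E})$ is the universal C\*-algebra generated by projections $p_A$ ($A\in\overline{\mathcal E}$) and partial isometries $s_a$ ($a\in\mathcal A$), subject to the following relations [1, 3]:

- **(R1)** $p_\emptyset=0$, $\ p_{A\cap B}=p_Ap_B$, $\ p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
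- **(R2)** $p_As_a=s_ap_{r(A,a)}$;
- **(R3)** $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$;
- **(R4)** $p_A=\sum_{a\in\mathcal A}s_ap_{r(A,a)}s_a^*$.

The sum in (R4) is usually restricted to the letters with $r(A,a)\neq\emptyset$; the other terms vanish. Write $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_k}$. The gauge action of $\mathbb T$, and its average against normalized Haar measure, are given by
$$\gamma_z(p_A)=p_A,\qquad\gamma_z(s_a)=zs_a,\qquad\Psi(c)=\int_{\mathbb T}\gamma_z(c)\,dz .$$

The crossed product $C(X)\rtimes_T\mathbb Z$ is the universal C\*-algebra generated by a unital copy of $C(X)$ and a unitary $u$ with $ufu^*=f\circ T^{-1}$. In particular, $u\chi_Uu^*=\chi_{TU}$ for clopen $U$. The elements $fu^n$ span a dense subspace.

**Theorem.** *For every $\omega\in\mathcal A^{\mathbb Z}$:*

**(a)** *$C^*_\omega$ is unital, and there is an isomorphism $\pi:C^*_\omega\to C(X)\rtimes_T\mathbb Z$ that maps the fixed point algebra $(C^*_\omega)^\gamma$ onto $C(X)$.*

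**(b)** *$C^*_\omega$ is not AF.*

*If $(X,T)$ is a Cantor minimal system, then also:*

**(c)** *$C^*_\omega$ is simple.*

**(d)** *The tracial states of $C^*_\omega$ correspond bijectively to the $T$-invariant Borel probability measures on $X$. Thus a tracial state exists, and it is unique exactly when $(X,T)$ is uniquely ergodic. Every tracial state $\tau$ satisfies $\tau=\tau\circ\Psi$ and, for all words $\alpha,\beta,\nu$,*
$$\tau(s_\alpha p_{r(\nu\alpha)}s_\beta^*)=\delta_{\alpha,\beta}\,\tau(p_{r(\nu\alpha)}).$$

This contains the main theorem of Jeong, Kang, Kim and Park [8, Theorem 1.1], together with the full statements of the two theorems it summarizes [8, Theorems 3.7 and 3.10].

## 2. Previous proofs and what is new

**The original proof** [8] writes the fixed point algebra as a limit of finite-dimensional algebras and identifies it with $C(X)$. It shows that the labeled space is "disagreeable" and obtains simplicity from the Cuntz–Krieger uniqueness theorem of Bates and Pask [2]. It rules out AF using the K-theory computation of Bates, Carlsen and Pask [3]. Finally it constructs $\pi$ and deduces injectivity from simplicity.

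**A later proof** of the isomorphism, by Jeong and Park [9, Section 4], needs no minimality and covers more labeled graphs (see Section 6). It passes to a topological graph on a space of ultrafilters, by a theorem of Carlsen, Ortega and Pardo [5]. It then builds on Schafhauser's crossed product theorem for topological graphs [13] and translates paths of ultrafilters back into sequences of letters.

**Other general tools** are available. One can deduce injectivity of $\pi$ from a gauge-invariant uniqueness theorem, as in [5], but this moves the work into that theorem. De Castro and van Wyk [7] describe labeled space algebras as partial crossed products by free groups and derive a simplicity criterion. Carlsen [4] presents $C(X)\rtimes\mathbb Z$ by partial isometries, with the Boolean relations among all two-sided cylinders imposed as axioms.

**What is new** here is the proof. We construct $\pi^{-1}$ directly from (R1)–(R4), by the formulas
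$$u\mapsto v=\sum_a s_a^*,\qquad \chi_U\mapsto v^{-k}p_{T^kU}v^k\quad(k\text{ large}),$$
whose notation is explained in Section 3. This single step replaces all the labeled space and topological graph theory above. The fixed point algebra is then read off, and (b)–(d) follow from two short classical arguments, which we give in full. Beyond basic C\*-algebra theory, we use only Stone–Weierstrass, Riesz representation, weak\* compactness and homotopy invariance of the Fredholm index.

**Borrowed ideas.** The formula for $\pi$ is from [8]. Extending a representation by conjugation is the standard device for dilating an endomorphism to an automorphism (see [10]); the infinite path space in [13] plays a similar role. Section 4 uses the Toeplitz compression that underlies [11]. Section 5 is the classical averaging argument for free actions (see [12] and [6, Section VIII.3]).

## 3. The isomorphism: proof of (a)

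### Step 1. Vertex sets are clopen sets that depend on the past

Let $\mathcal P$ be the Boolean algebra of subsets of $X$ determined by finitely many negative coordinates. Its members are the finite unions of sets $[\alpha]$. Every clopen set $U$ is determined by a finite set $F$ of coordinates, and $TU$ is then determined by $F-1$. Hence
$$T\mathcal P\subset\mathcal P,\quad\text{and every clopen }U\text{ satisfies }T^kU\in\mathcal P\text{ for all large }k.\tag{1}$$

Put $N(U)=\{n\in\mathbb Z:T^n\omega\in U\}$. The map $N$ preserves Boolean operations, and it is injective on clopen sets because the orbit of $\omega$ is dense. Since $N(TU)=N(U)+1$, we have
$$r(\alpha)=N([\alpha]),\qquad r(N(U),\alpha)=N\big(T^{|\alpha|}U\cap[\alpha]\big).\tag{2}$$
So $N(\mathcal P)$ consists of the finite unions of sets $r(\alpha)$, and it has all the closure properties that define $\overline{\mathcal E}$. Therefore $N(\mathcal P)=\overline{\mathcal E}$.

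From now on write $p_U$ for $p_{N(U)}$, where $U\in\mathcal P$. Relation (R1) keeps its form, and (R2)–(R4) read
$$p_Us_a=s_ap_{TU\cap[a]},\qquad s_a^*s_b=\delta_{a,b}\,p_{[a]},\qquad p_U=\sum_as_ap_{TU\cap[a]}s_a^* .$$
Note that the sets $[a]$, $a\in\mathcal A$, partition $X$.

### Step 2. The map $\pi$

In the crossed product, let $t_a=u^*\chi_{[a]}$. The projections $\chi_U$ satisfy (R1), and
$$\chi_Ut_a=u^*\chi_{TU\cap[a]}=t_a\chi_{TU\cap[a]},\qquad t_a^*t_b=\delta_{a,b}\,\chi_{[a]},$$
$$\sum_at_a\chi_{TU\cap[a]}t_a^*=u^*\chi_{TU}u=\chi_U .$$
So there is a \*-homomorphism $\pi:C^*_\omega\to C(X)\rtimes_T\mathbb Z$ with $\pi(p_U)=\chi_U$ and $\pi(s_a)=u^*\chi_{[a]}$.

### Step 3. The inverse

By (R3), $s_a=s_ap_{[a]}$. With (R1) and (R2) this gives $s_ap_X=s_a=p_Xs_a$. Since also $p_Xp_U=p_U$, the projection $p_X$ is a unit for $C^*_\omega$.

Set $v=\sum_as_a^*$. The projections $p_{[a]}$ are orthogonal with sum $1$, so
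$$s_a=v^*p_{[a]},\qquad vv^*=\sum_{a,b}s_a^*s_b=1.$$
Substituting $s_a=v^*p_{[a]}$ into (R4) gives
$$p_U=v^*p_{TU}\,v\qquad(U\in\mathcal P).\tag{3}$$
Taking $U=X$ gives $v^*v=1$, so $v$ is unitary.

For an arbitrary clopen $U\subset X$, use (1) to choose $k\ge0$ with $T^kU\in\mathcal P$, and define
$$q_U=v^{-k}\,p_{T^kU}\,v^k.\tag{4}$$
By (3), replacing $k$ by $k+1$ does not change the right side. So $q_U$ is independent of $k$, and $q_U=p_U$ for $U\in\mathcal P$. Any two clopen sets admit a common $k$, so the projections $q_U$ satisfy (R1). Moreover, for large $k$,
$$vq_Uv^*=v^{-k}p_{T^{k+1}U}v^k=q_{TU}.\tag{5}$$

By (R1), the assignment $\chi_U\mapsto q_U$ extends linearly to a unital \*-homomorphism on the locally constant functions. This map is contractive, because each such function lies in a finite-dimensional C\*-subalgebra spanned by characteristic functions. By density it extends to $C(X)$, and by (5) it forms a covariant pair with $v$. We obtain a \*-homomorphism
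$$\psi:C(X)\rtimes_T\mathbb Z\to C^*_\omega,\qquad\psi(\chi_U)=q_U,\qquad\psi(u)=v.$$

Both compositions fix the generators:
$$\psi\pi(p_U)=q_U=p_U,\qquad\psi\pi(s_a)=v^*p_{[a]}=s_a,$$
$$\pi\psi(u)=\sum_a\chi_{[a]}u=u,\qquad\pi\psi(\chi_U)=u^{-k}\chi_{T^kU}u^k=\chi_U .$$
Hence $\pi$ is an isomorphism. We identify the two algebras from now on, so that $v=u$ and $q_U=\chi_U$.

### Step 4. The fixed point algebra

We have $\gamma_z(v)=\bar zv$, so $\gamma$ fixes each $q_U$ by (4). Thus $C(X)\subset(C^*_\omega)^\gamma$ and
$$\Psi(fu^n)=\delta_{n,0}\,f\qquad(f\in C(X),\ n\in\mathbb Z).\tag{6}$$
By continuity, $\Psi$ takes values in $C(X)$. If $c$ is fixed by $\gamma$, then $c=\Psi(c)\in C(X)$. This proves (a). ∎

## 4. The algebra is not AF: proof of (b)

Represent the crossed product on $\ell^2(\mathbb Z)$ by the covariant pair
$$\sigma(f)e_n=f(T^n\omega)e_n,\qquad\sigma(u)e_n=e_{n+1}.$$
Let $P$ be the projection onto $H=\overline{\operatorname{span}}\{e_n:n\ge0\}$. It commutes with each $\sigma(f)$, and its commutator with $\sigma(u)$ has rank one. So $P$ commutes with every $\sigma(c)$ modulo compact operators. If $c$ is invertible, then $P\sigma(c)|_H$ is therefore Fredholm, with inverse $P\sigma(c^{-1})|_H$ modulo compacts.

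Suppose $C^*_\omega$ is AF. Then $\|u-c\|<1$ for some $c$ in a finite-dimensional C\*-subalgebra $D$, which we may assume contains $1$. The segment from $u$ to $c$ consists of invertible elements. The invertible group of $D$ is a product of groups $GL_n(\mathbb C)$, so it contains a path from $c$ to $1$.

Thus $u$ is joined to $1$ by a path of invertibles. Applying $\sigma$ and compressing to $H$ gives a norm-continuous path of Fredholm operators from the unilateral shift, of index $-1$, to the identity, of index $0$. This is impossible. ∎

## 5. Simplicity and traces: proofs of (c) and (d)

Now let $(X,T)$ be a Cantor minimal system. It has no periodic points, since a finite orbit cannot be dense in $X$.

Fix $m\geq1$. Every point has a clopen neighborhood $U$ with $U\cap T^nU=\emptyset$ for $0<|n|\le m$. Taking a finite subcover and making it disjoint gives a finite clopen partition $\mathcal U_m$ of $X$ into such sets. We claim that
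$$\Psi(c)=\lim_{m\to\infty}\sum_{U\in\mathcal U_m}\chi_U\,c\,\chi_U\qquad\text{for every }c\in C^*_\omega.\tag{7}$$
For $c=fu^n$ we have $\chi_Uc\chi_U=f\chi_{U\cap T^nU}u^n$, so by (6) the sum equals $\Psi(c)$ once $m\ge|n|$. For any $c$, the sum has norm $\max_U\|\chi_Uc\chi_U\|\le\|c\|$. So (7) follows by linearity and density.

**Proof of (c).** Let $I$ be a nonzero closed ideal, and take a nonzero positive $c\in I$. By (7), the nonnegative function $f=\Psi(c)$ belongs to $I$. It is nonzero: if a state $\varphi$ has $\varphi(c)>0$, then $\varphi(f)=\int\varphi(\gamma_z(c))\,dz>0$.

By minimality and compactness, finitely many translates of the open set $\{f>0\}$ cover $X$. The corresponding finite sum of functions $u^nfu^{-n}=f\circ T^{-n}$ lies in $I$ and is strictly positive, hence invertible. So $I=C^*_\omega$. ∎

**Proof of (d).** If $\tau$ is a tracial state, then $\sum_U\tau(\chi_Uc\chi_U)=\tau(c)$, so (7) gives $\tau=\tau\circ\Psi$. Thus $\tau$ is determined by its restriction to $C(X)$. This restriction is given by a probability measure, which is invariant because $\tau(ufu^*)=\tau(f)$.

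Conversely, let $\mu$ be an invariant probability measure. One exists: take a weak\* limit point of the averages of the point masses at $\omega,T\omega,\dots,T^{n-1}\omega$. Then $\tau(c)=\int\Psi(c)\,d\mu$ is a state extending $\mu$. It suffices to check the trace identity on $c=fu^n$ and $d=gu^m$. If $m\ne-n$, then $\Psi(cd)=\Psi(dc)=0$. If $m=-n$, then
$$cd=f\cdot(g\circ T^{-n}),\qquad dc=(cd)\circ T^n,$$
and these functions have the same integral. This proves the correspondence.

Finally, $T[\alpha]\cap[a]=[\alpha a]$, so induction gives $s_\alpha=u^{-|\alpha|}\chi_{[\alpha]}$. Hence
$$s_\alpha p_{r(\nu\alpha)}s_\beta^*=u^{-|\alpha|}\,\chi_{[\nu\alpha]\cap[\beta]}\,u^{|\beta|}.$$
If $|\alpha|\ne|\beta|$, this element is annihilated by $\Psi$. If $|\alpha|=|\beta|$ and $\alpha\ne\beta$, it is zero. If $\alpha=\beta$, it is unitarily equivalent to $p_{r(\nu\alpha)}$. The formula in (d) follows. ∎

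## 6. The same proof gives the Jeong–Park isomorphism

The proof of the theorem is complete. We add that Section 3 also covers the more general setting of [9].

Let $(E,\mathcal L)$ be a labeled graph over a finite alphabet, without sinks or sources, in which the ranges $r(a)$ of distinct letters are disjoint. As in [9], assume it is weakly left-resolving: $r(A,\alpha)\cap r(B,\alpha)=r(A\cap B,\alpha)$ for $A,B\in\overline{\mathcal E}$. Let $X$ be the closure of the set of labels of bi-infinite paths.

For each $k$, the sets $r(\alpha)$ with $|\alpha|=k$ cover the vertex set, since there are no sources. They are pairwise disjoint by induction on $k$, because $r(\alpha a)\subset r(a)$ and
$$r(\alpha a)\cap r(\beta a)=r(r(\alpha)\cap r(\beta),a).$$
Every finite path extends to a bi-infinite one. Hence $r(\alpha)=\bigcup_ar(a\alpha)$, and $r(\alpha)\ne\emptyset$ exactly when $[\alpha]\ne\emptyset$. So $[\alpha]\mapsto r(\alpha)$ extends to an injective Boolean homomorphism $N$ on $\mathcal P$.

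The second identity in (2) holds for $U=[\beta]$, where both sides equal $r(\beta\alpha)$, and hence for all $U\in\mathcal P$ by taking unions. Section 3 uses nothing else about the graph. Therefore $C^*(E,\mathcal L,\overline{\mathcal E})\cong C(X)\rtimes_T\mathbb Z$, with the fixed point algebra mapped onto $C(X)$.
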